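# A deterministic PTAS for Generalized Multistage Knapsack beyond bounded profit–cost ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fairstein, Kulik, Naor and Raz gave a randomized PTAS for Generalized Multistage $d$-Knapsack when the profit–cost ratio $\phi$ is bounded. We give a deterministic PTAS whose running-time exponent is $\tilde O(d\phi/\varepsilon^2)$. It also works under much weaker hypotheses, which allow $\phi=\infty$. For $d\ge2$, assuming the Parameterized Inapproximability Hypothesis, we characterize exactly which classes of profit and cost sequences admit a PTAS, and our algorithm handles all of them.

## 1. Introduction

### The problem

A *multiple knapsack constraint* (MKC) consists of nonnegative item weights and a list of bins with capacities. A set or multiset is *packable* if it can be distributed among the bins without exceeding their capacities. We assume each MKC has a bin, since an MKC without bins can be replaced by unit weights and one bin of capacity zero.

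An instance of *Generalized Multistage $d$-Knapsack* ($d$-GMK) has $n$ items, stages $[T]=\{1,\dots,T\}$, and at most $d$ MKCs per stage. A solution chooses for each stage $t$ a set $S_t$, together with a packing of it in every MKC of that stage.

Each item has its own nonnegative profits $p_t$, gains $g_t^+,g_t^-$, and change costs $c_t^+,c_t^-$. We call $(p,g^+,c^+,c^-)$ its *profile*. The *runs* of a set $Y\subseteq[T]$ are its maximal intervals. For a given profile, put
$$Q[a,b]=\sum_{t=a}^b p_t+\sum_{t=a+1}^b g_t^+,\qquad F(Y)=\sum_{\text{runs }[a,b]\text{ of }Y}\bigl(Q[a,b]-c_a^+-c_b^-\bigr).$$
An item packed exactly at the stages $Y$ contributes $F(Y)$, plus the *idle gain* $g_t^-$ for each $t\ge2$ with $t-1,t\notin Y$. The goal is to maximize the total contribution. All data are rational, and $N$ is the input length.

The *profit–cost ratio* is at most $\phi$ if every item satisfies $c_t^\pm\le\phi\,p_{t'}$ for all pairs of stages $t,t'$.

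### Previous results

To my knowledge, the best previous result for $d$-GMK is the randomized PTAS of Fairstein, Kulik, Naor and Raz [1] for fixed $d$ and $\phi$. They also rule out a constant-factor approximation for unrestricted instances unless NP = ZPP.

Their scheme cuts time into windows of length $\Theta(\phi/\varepsilon^2)$ and solves each with the randomized PTAS of Fairstein, Kulik and Shachnai [3]. No running time is stated in [1]. For $D$ single-bin constraints the best known exponent is $\Theta(D/\varepsilon)$, with the current record due to Bringmann, Kulik and Węgrzycki [4]. Such windows therefore lead to an exponent of order $d\phi/\varepsilon^3$ even with single bins.

Earlier, Bampis, Escoffier and Teiller [2] gave a deterministic PTAS with exponent $O(\varepsilon^{-6})$ for one bin per stage, symmetric gains and no change costs.

### New results

We use two weaker measures of change costs.

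- The *payback time* is at most $r$ if every item satisfies $\max(c_a^+,c_b^-)\le Q[a,b]$ for every interval $[a,b]\subseteq[T]$ of exactly $r$ stages.
- The *same-stage ratio* is at most $\lambda$ if every item satisfies $c_t^\pm\le\lambda p_t$ for every $t$.

**Theorem 1.** Let $\psi$ be either

- (a) an integer $r\ge1$ bounding the payback time, or
- (b) $\lambda\log_2(2\phi/\lambda)$, where $1\le\lambda\le\phi$ bound the same-stage ratio and the profit–cost ratio.

For $0<\varepsilon\le1/2$, put $k=d\psi/\varepsilon^2$. A deterministic algorithm computes a $(1-\varepsilon)$-approximation for $d$-GMK in time
$$2^{\mathrm{poly}(k)}N^{O(k\log^2k)}.$$
If every MKC has one bin, the exponent of $N$ is $O(k)$.

For $\phi\ge1$ one can always take $r=\lceil\phi\rceil$, so Theorem 1 contains and derandomizes the main theorem of [1]. It also covers instances that [1] does not:

- It gives a PTAS whenever $c_t^\pm\le p_t$, however much the profits vary over time.
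- It allows zero profits at some stages together with positive costs, in which case $\phi=\infty$.
- For fixed $\lambda$, the dependence on $\phi$ is logarithmic. Polynomially large $\phi$ then still gives quasi-polynomial time.

The next theorem identifies the exact condition for a PTAS. For a profile, let
$$h(Y)=\max_{Y'\subseteq Y}F(Y').$$
For an integer $L\ge2$, let $B_o=\{t:t\equiv o \pmod L\}$. Call the profile *$(L,\varepsilon)$-local* if every interval $J\subseteq[T]$ satisfies
$$\frac1L\sum_{o=1}^L h(J\setminus B_o)\ge(1-\varepsilon)h(J).$$
A class $\mathcal C$ of profiles is *local* if for each $\varepsilon>0$ there is an $L$ such that all its members are $(L,\varepsilon)$-local. Let $d$-GMK$(\mathcal C)$ be the problem restricted to profiles from $\mathcal C$, with arbitrary weights, bins and idle gains.

The Parameterized Inapproximability Hypothesis (PIH) [10] concerns binary constraint satisfaction problems (CSPs) with $K$ variables and domain size $\Gamma$. The *$\gamma$-gap problem* is to distinguish satisfiable instances from those in which every assignment violates at least a $\gamma$ fraction of the constraints. We use PIH in the following form: for some $\gamma>0$ this problem has no $f(K)\Gamma^{O(1)}$-time algorithm.

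**Theorem 2.** Fix $d$. If $\mathcal C$ is local, then $d$-GMK$(\mathcal C)$ has a deterministic PTAS. If $d\ge2$ and $\mathcal C$ is recursively enumerable and not local, then it has no PTAS unless PIH fails.

Finally, we give two limits on improving Theorem 1.

**Theorem 3.** The following hold even if every MKC has one bin.

- (a) For every fixed $\lambda>1$ and $\eta>0$, it is NP-hard to approximate $1$-GMK with same-stage ratio at most $\lambda$ within a factor $n^{1-\eta}$.
- (b) Let $d,s,\Delta\ge1$ and $\phi\ge2$ be integers, and let $\varepsilon=\gamma/(12\Delta s)$. The $\gamma$-gap problem with maximum degree $\Delta$ and at most $d\phi s^2$ variables reduces to $(1-\varepsilon)$-approximating $d$-GMK with profit–cost ratio $\phi$. The reduction takes time polynomial in the CSP size and $d\phi s$.

By (a), $\lambda=1$ is a sharp threshold. In (b), for fixed $\gamma$ and $\Delta$, the number of variables can be $K=\Theta(d\phi/\varepsilon^2)$. A scheme with exponent $o(d\phi/\varepsilon^2)$ would therefore solve the bounded-degree gap problem in time $f(K)\Gamma^{o(K)}$. In this conditional sense our exponent is optimal for single bins, and optimal up to a factor $\log^2k$ in general. We state (b) as a reduction and nowhere assume the Exponential Time Hypothesis, for which refutations have recently been claimed (see the footnote on ETH in [4]).

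The main ingredient is a static result. In the *static problem*, a set $E$ of elements with values $v_e\ge0$ is partitioned into classes. We seek a set of maximum value that has at most one element per class and is packable in each of $D$ given MKCs.

**Theorem 4.** The static problem has a deterministic $(1-\varepsilon)$-approximation in time $2^{\mathrm{poly}(D/\varepsilon)}N^{O((D/\varepsilon)\log^2(2D/\varepsilon))}$. If every MKC has one bin, the exponent is $O(D/\varepsilon)$.

The PTAS of [3] for this problem is randomized, even for $D=1$. The single-bin statement follows from the standard method of Frieze and Clarke [8].

**Tools and credits.** The algorithm uses linear programming and Jansen's deterministic scheme [6] as black boxes. For one MKC with arbitrary capacities and no classes, that scheme finds a packing of value at least $1-\delta$ times the optimum in time $2^{\mathrm{poly}(1/\delta)}N^{O(1)}$. Shifted time windows come from [1, 2], and their encoding by classes from [1]. Our rounding builds on the iterated grouping of Karmarkar and Karp [7] and the fractional grouping of [3]. The capacity rounding is a variant of that in [12]. The reductions use encodings from [5, 9].

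## 2. The structure of a profile

We first show that an item behaves like a collection of all-or-nothing rewards on intervals.

**Lemma 5.** For every profile there are numbers $\mu(I)\ge0$, indexed by the nonempty intervals $I\subseteq[T]$, such that $h(Y)=\sum_{I\subseteq Y}\mu(I)$ for all $Y\subseteq[T]$.

*Proof.* We can write
$$F(Y)=\sum_{t\in Y}(p_t-c_t^+-c_t^-)+\sum_{t:\{t-1,t\}\subseteq Y}(g_t^++c_t^++c_{t-1}^-).$$
The pair terms are nonnegative, so $F(A)+F(B)\le F(A\cup B)+F(A\cap B)$. Applying this to maximizing subsets shows that $h$ satisfies the same inequality. Define
$$\mu[a,b]=h[a,b]-h[a+1,b]-h[a,b-1]+h[a+1,b-1],$$
where $h$ is zero on empty intervals. For $a<b$ the inequality gives $\mu[a,b]\ge0$, and $\mu[a,a]=h(\{a\})\ge0$. Telescoping proves the identity when $Y$ is an interval. Both sides are additive over the runs of $Y$, so it holds in general. ∎

A uniformly random class $B_o$ meets $I$ with probability $\min(1,|I|/L)$. Hence a profile is $(L,\varepsilon)$-local exactly when
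$$\sum_{I\subseteq J}\min(1,|I|/L)\,\mu(I)\le\varepsilon h(J)\quad\text{for every interval }J.\tag{1}$$

**Lemma 6.** With $\psi$ as in Theorem 1, every profile of the instance is $(L,\varepsilon)$-local for $L=\lceil16\psi/\varepsilon\rceil$.

*Proof.* Fix $J$ and put $\partial_t=h(J)-h(J\setminus\{t\})$. By Lemma 5, $\sum_{I\subseteq J}|I|\mu(I)=\sum_{t\in J}\partial_t$. By (1), it suffices to bound this sum by $16\psi h(J)$.

Choose $Y\subseteq J$ with $F(Y)=h(J)$. Then $\partial_t=0$ outside $Y$. Fix a run $[a,b]$ of $Y$ and put $v=F([a,b])$. It is enough to show that $\sum_{t=a}^b\partial_t\le16\psi v$.

By optimality of $Y$, we have $v\ge0$, and no subinterval of the run has value above $v$. Deleting the whole run shows that $\partial_t\le v$ on the run, so we may assume $v>0$. Deleting only stage $t$ shows that
$$\partial_t\le p_t+g_t^++g_{t+1}^++c_{t-1}^-+c_{t+1}^+\qquad(a<t<b).\tag{2}$$

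*Case (a).* The first $2r$ and last $2r$ stages of the run contribute at most $4rv$. Suppose there are other stages. The payback condition at the two ends gives $v\ge Q[a+r,b-r]$. For $a+2r\le t\le b-2r$, the payback condition and (2) give $\partial_t\le Q[t-r,t+r]$. These bounds sum to at most $(2r+1)Q[a+r,b-r]$. The total is at most $7rv$.

*Case (b).* Put $C=\phi\min_tp_t$ and $\hat c_t=\min(\lambda p_t,C)$. Then $c_t^\pm\le\hat c_t$ and $\lambda C/\phi\le\hat c_t\le C$. Every subinterval of the run satisfies
$$Q[s,s']\le v+\hat c_s+\hat c_{s'}.\tag{3}$$
Call a stage of the run *cheap* if $\hat c_t\le v$, and *expensive* otherwise.

If cheap stages exist, let $s$ and $s'$ be the first and last. By (3), $Q[s,s']\le3v$. By (2), the stages of $[s,s']$ contribute at most $2v+(1+2\lambda)Q[s,s']\le11\lambda v$. All other stages of the run are expensive.

For $x\ge v$, consider the stages of the run with $\hat c_t\in[x,2x)$. Each has profit at least $x/\lambda$. Applying (3) to the first and last of them bounds their total profit by $5x$, so there are at most $5\lambda$ of them.

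Every expensive stage has $\hat c_t\in[x_0,(\phi/\lambda)x_0]$, where $x_0=\max(v,\lambda C/\phi)$. This range is covered by at most $\log_2(2\phi/\lambda)$ intervals $[x,2x)$ with $x\ge v$. Expensive stages therefore contribute at most $5\psi v$, and the total is at most $16\psi v$. ∎

## 3. Rounding without increasing any prefix

In Sections 3–5, $1/\varepsilon$ is an integer that is at least 10. A *prefix* is an initial segment of a linear order. For a vector or multiset $x$, write $x(P)=\sum_{e\in P}x_e$. The *class constraints* say that $x\ge0$ and that $x$ sums to at most 1 on each class.

**Vertex fact.** A vertex of a polytope defined by the class constraints and $M$ further inequalities has at most $2M$ fractional coordinates.

Indeed, suppose it has $s$ of them. A tight class containing one fractional coordinate contains at least two. So at most $s/2+M$ tight constraints involve these coordinates. They must determine the coordinates, which gives $s\le s/2+M$.

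**Lemma 7.** There is an integer $\Lambda=O(D\log^2(D/\varepsilon))$ with the following property. Suppose we are given $D$ linear orders on $E$, values $0\le v_e\le\theta$, and a vector $x$ satisfying the class constraints. In deterministic polynomial time we can find a set $X$, with at most one element per class, such that

- $|X\cap P|\le x(P)$ for every prefix $P$ of every order, and
- $v(X)\ge(1-\varepsilon)\,v\cdot x-\Lambda\theta$.

*Proof.* We modify $x$ in rounds until it is integral. In a round, let $y$ be the restriction of the current vector to its $s\ge1$ fractional coordinates. Define $a$ by $2^{a-1}\le s<2^a$, and put $\eta=16Da/s$.

We will replace $y$ by a vector $y'$, supported within the support of $y$, that satisfies the class constraints and has at most $s/2$ fractional coordinates. It will also satisfy
$$y'(P)\le y(P)\text{ for all prefixes }P,\qquad v\cdot y'\ge(1-\eta)\,v\cdot y-D\theta/s.\tag{4}$$
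A class with a fractional coordinate has no coordinate equal to 1. So the whole vector still satisfies the class constraints after the replacement.

If $\eta\ge1$, take $y'=0$. Otherwise put $q=\lfloor s/(4D)\rfloor\ge s/(8D)$ and $\tau_\ell=(1+\eta)^\ell/s$ for $0\le\ell\le q$. Since $(1+\eta)^q\ge2^{\eta q}\ge2^{2a}>s^2$, we have $\tau_q>s>y(E)$.

Let $P_{j,\ell}$ be the longest prefix of order $j$ with $y(P_{j,\ell})\le\tau_\ell$. Use one variable for each element of the support of $y$ outside $\bigcup_jP_{j,0}$. Let $y'$ be a vertex maximizing $v\cdot y'$ subject to the class constraints and
$$y'(P_{j,\ell})\le\tau_{\ell-1}\qquad(1\le j\le D,\ 1\le\ell\le q).$$
It has at most $2Dq\le s/2$ fractional coordinates.

Let $P$ be a prefix of order $j$. If $y(P)\le\tau_0$, then $y'(P)=0$. Otherwise $\tau_{\ell-1}<y(P)\le\tau_\ell$ for some $\ell$, so $P\subseteq P_{j,\ell}$ and $y'(P)\le\tau_{\ell-1}<y(P)$.

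The vector $y/(1+\eta)$, set to zero on $\bigcup_jP_{j,0}$, is feasible for this linear program. Zeroing those coordinates costs at most $D\theta/s$. This proves (4).

Each value of $a$ occurs in at most one round, so the terms $D\theta/s$ sum to at most $2D\theta$. Choose an integer $A=O(\log(D/\varepsilon))$ with $32D(A+2)2^{-A}\le\varepsilon$. Over the rounds with $a>A$, the relative losses $\eta$ sum to at most
$$32D\sum_{a>A}a2^{-a}=32D(A+2)2^{-A}\le\varepsilon.$$
In a round with $a\le A$, we instead use $\eta\,v\cdot y\le\eta s\theta=16Da\theta$. Thus $\Lambda=8DA(A+1)+2D$ suffices. There are $O(\log|E|)$ rounds, and each linear program has polynomial encoding length. ∎

## 4. Fractional packings

Fix one MKC with weights $w$ and capacities $U_1\ge\dots\ge U_m\ge0$. Order the elements by non-increasing weight.

An element $e$ is *small for bin $b$* if $w_e\le\varepsilon U_b$. A *configuration* for $b$ is a set $C$ with $|C|\le1/\varepsilon$ and $w(C)\le U_b$. Introduce variables $z_{b,C}\ge0$ for the configurations, and variables $u_{b,e}\ge0$ that are zero unless $e$ is small for $b$. For every $b$, require
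$$\sum_Cz_{b,C}=1,\qquad\sum_Cz_{b,C}\,w(C)+\sum_eu_{b,e}w_e\le U_b.$$
A vector $y$ is *fractionally packable* if, for some such $z$ and $u$, it equals $y^{\rm c}+y^{\rm s}$, where
$$y_e^{\rm c}=\sum_b\sum_{C\ni e}z_{b,C},\qquad y_e^{\rm s}=\sum_bu_{b,e}.$$
This linear system has size $N^{O(1/\varepsilon)}$. The indicator vector of a packable set is fractionally packable, because the non-small elements in each bin form a configuration.

**Lemma 8.** If $y$ is fractionally packable, there is a packable multiset $Z$ with $Z(P)\ge(1-3\varepsilon)y(P)-6\varepsilon^{-3}$ for every prefix $P$.

The proof is probabilistic, but the algorithm uses only the existence of $Z$.

*Proof.* Put $\alpha=1-2\varepsilon$ and $b_0=\varepsilon^{-2}$. For $b\le b_0$, set $C_b=\emptyset$. Independently for each $b>b_0$, with probability $\alpha$ draw $C_b$ from the distribution $z_{b,\cdot}$, and otherwise set $C_b=\emptyset$. Place $C_b$ in bin $b$, and let $Z_1$ be the multiset union of the $C_b$.

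*Prefix counts.* The mean $\nu(P)=\mathbb E Z_1(P)$ is at least $\alpha y^{\rm c}(P)-\varepsilon^{-3}$. Since $\varepsilon Z_1(P)$ is a sum of independent variables in $[0,1]$, the Chernoff bound gives
$$\Pr[Z_1(P)<(1-\varepsilon)\nu(P)]\le\exp(-\varepsilon^3\nu(P)/2).$$
For each integer $a\ge1$, apply this to the shortest prefix with $\nu(P)\ge4a\varepsilon^{-3}$, if there is one. The total failure probability is at most $\sum_{a\ge1}e^{-2a}<1/6$. If none of these bounds fails, monotonicity in $P$ gives, for every prefix,
$$Z_1(P)\ge(1-\varepsilon)\bigl(\nu(P)-4\varepsilon^{-3}\bigr)\ge(1-3\varepsilon)y^{\rm c}(P)-5\varepsilon^{-3}.\tag{5}$$

*Remaining space.* Put
$$\xi_b=(1-\varepsilon)U_b-w(C_b)-\alpha\sum_eu_{b,e}w_e.$$
Then $\mathbb E\xi_b\ge\varepsilon U_b$ for every $b$, and $\xi_b\ge\varepsilon U_b$ always holds for $b\le b_0$. We claim that with probability at least $1-e^{-8}$,
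$$\sum_{b\le\ell}\xi_b\ge0\quad\text{for all }\ell.\tag{6}$$
This is immediate if $m\le b_0$ or $U_{b_0}=0$. Otherwise put $\beta=8\varepsilon/U_{b_0}$. For $b>b_0$, the variable $\xi_b$ lies in an interval of length $U_b\le U_{b_0}$, so Hoeffding's lemma gives
$$\mathbb Ee^{-\beta\xi_b}\le\exp(-\beta\varepsilon U_b+\beta^2U_b^2/8)\le1.$$
Hence $\exp(-\beta\sum_{b_0<b\le\ell}\xi_b)$ is a nonnegative supermartingale starting at 1. If (6) fails, it exceeds $\exp(\beta\varepsilon b_0U_{b_0})=e^8$. The maximal inequality proves the claim. Fix an outcome satisfying both (5) and (6).

*Small elements.* Define a multiset $Z_2$ by $Z_2(P)=\lfloor\alpha y^{\rm s}(P)\rfloor$ for all prefixes $P$. Insert its members in order, each into any bin for which it is small and in which it fits.

Suppose a copy of $e$ cannot be inserted. Let $P$ be the prefix ending at $e$, and let $1,\dots,\ell$ be the bins for which $e$ is small. Here $\ell\ge1$, because $y_e^{\rm s}>0$. Each of these bins has load above $(1-\varepsilon)U_b$. By (6), the members of $Z_2$ already inserted weigh strictly more than
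$$\alpha\sum_{b\le\ell}\sum_fu_{b,f}w_f\ \ge\ \alpha\sum_{f\in P}y_f^{\rm s}w_f.$$
The inequality holds because elements of $P$ can be small only for bins $1,\dots,\ell$.

On the other hand, $Z_2(P')\le\alpha y^{\rm s}(P')$ for all prefixes $P'$. By summation by parts, the members of $Z_2$ in $P$ weigh at most $\alpha\sum_{f\in P}y_f^{\rm s}w_f$. This is a contradiction.

So $Z=Z_1+Z_2$ is packable. The stated bound follows from (5) and the definition of $Z_2$. ∎

## 5. Proof of Theorem 4

We obtain ratio $1-8\varepsilon$; rescaling $\varepsilon$ then gives the theorem. Put
$$\delta=\varepsilon/D,\qquad K=\Lambda/\varepsilon,\qquad R=2\varepsilon^{-4}.$$

For $0<\beta<1$, define the *$\beta$-checkpoints* by $\pi_0=0$ and $\pi_{\ell+1}=\pi_\ell+\lfloor\beta\pi_\ell\rfloor+1$. There are $O(\beta^{-1}\log2m)$ of them up to $m$. For an integer $a\ge0$, let $\lceil a\rceil_\beta$ be the least checkpoint $\ge a$, and $\lfloor a\rfloor_\beta$ the greatest checkpoint $\le a$. The recurrence gives
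$$\lceil a\rceil_\beta\le a+\lfloor\beta a\rfloor,\qquad a\le(1+\beta)\lfloor a\rfloor_\beta.\tag{7}$$

### Rounding the capacities

In each MKC, sort the capacities as $W_1\ge\dots\ge W_m$ and replace $W_b$ by $W_{\min(m,\lceil b\rceil_\delta)}$. No capacity increases, and only $O(\delta^{-1}\log2m)$ distinct capacities remain.

Doing this to one MKC loses at most a $\delta$ fraction of the optimum. To see this, take an optimal packing and discard the contents of the least valuable residue class of bins modulo $1/\delta$. Move the contents of the other bins, in order, to positions $1,2,\dots$. Bin $b$ moves to a position $b'\le b-\lfloor\delta b\rfloor$. By (7), $\lceil b'\rceil_\delta\le b$, so its contents fit.

We now work with the rounded capacities. An optimal solution $S^*$ for them has $v(S^*)\ge(1-\varepsilon)\mathrm{OPT}$.

### The algorithm

1. Enumerate all sets $H$ of at most $K$ elements from distinct classes. If $|H|=K$, put $\theta=\min_{e\in H}v_e$, and let $E'$ consist of the elements of value at most $\theta$ in classes not meeting $H$. Otherwise put $\theta=0$ and $E'=\emptyset$. For each MKC $j$, fix an order of $E'$ by non-increasing weight, called order $j$.

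2. For each $j$, enumerate all sequences $\sigma_1,\dots,\sigma_\ell$ in $E'$ with $0\le\ell\le R$ and $\sigma_a=\sigma_{\min(\ell,\lceil a\rceil_\varepsilon)}$ for all $a$. Let $\Sigma_j$ be the resulting multiset; its members serve as placeholders. Also enumerate all packings of $H+\Sigma_j$ in MKC $j$, up to permutations of bins of equal capacity.

3. For each combination of these choices, maximize $v\cdot x$ over vectors $x,y^1,\dots,y^D$ on $E'$. The vector $x$ must satisfy the class constraints. Each $y^j$ must be fractionally packable in the capacities left in MKC $j$ after step 2. For every prefix $P$ of order $j$, require
$$x(P)\le(1-3\varepsilon)\bigl(\Sigma_j(P)+y^j(P)\bigr),\tag{8}$$
$$y^j(P)=0\quad\text{if }\Sigma_j(P)<R.\tag{9}$$
Round $x$ to a set $X$ by Lemma 7, and record the candidate $H\cup X$.

4. Take the most valuable candidate $S$. For each MKC, run Jansen's scheme on the elements of $S$ with accuracy $\delta$. Output the elements packed in all $D$ runs, with their packings.

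### Every candidate is packable

Fix $j$. Lemma 8 applied to $y^j$ gives a multiset $Z$ such that $H+\Sigma_j+Z$ is packable in MKC $j$. We claim that
$$|X\cap P|\le x(P)\le\Sigma_j(P)+Z(P)$$
for every prefix $P$ of order $j$. The first inequality is from Lemma 7. If $y^j(P)=0$, the second follows from (8). Otherwise (9) gives $\Sigma_j(P)=R$, and it follows from (8) and Lemma 8, since $3\varepsilon R=6\varepsilon^{-3}$.

Apply the claim to the prefix ending at the $a$-th element of $X$. It shows that $\Sigma_j+Z$ has an $a$-th member, and that this member is at least as heavy. So each element of $X$ can take the place of a distinct member of $\Sigma_j+Z$, and $H\cup X$ is packable.

It follows that each run in step 4 loses at most $\delta v(S)$. The output has value at least $(1-\varepsilon)v(S)$.

### Some candidate is nearly optimal

Let $H$ consist of the $K$ most valuable elements of $S^*$, or all of $S^*$ if it has fewer. Then $S'=S^*\setminus H\subseteq E'$ and $\theta\le v(S^*)/K$.

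Fix $j$ and list $S'$ as $s_1,s_2,\dots$ in order $j$. Put $\ell=\min(R,|S'|)$ and $\sigma_a=s_{\min(\ell,\lceil a\rceil_\varepsilon)}$ for $1\le a\le\ell$. Since $\sigma_a$ is no heavier than $s_a$, it can replace $s_a$ in a packing of $S^*$. This gives one of the choices of step 2.

The elements $s_a$ with $a>\ell$ fit in the remaining space, so their indicator vector $y^j$ is fractionally packable. A prefix containing one of them contains all $R$ placeholders, so (9) holds.

Let $P$ be a prefix and $a=|S'\cap P|$. If $a\ge\ell$, then $\Sigma_j(P)+y^j(P)=a$. Otherwise $\Sigma_j(P)\ge\lfloor a\rfloor_\varepsilon\ge a/(1+\varepsilon)$ by (7). As $(1-4\varepsilon)(1+\varepsilon)\le1-3\varepsilon$, the vector $x=(1-4\varepsilon)\mathbf 1_{S'}$ satisfies (8).

For these choices, Lemma 7 gives
$$v(H\cup X)\ge v(H)+(1-\varepsilon)(1-4\varepsilon)v(S')-\Lambda\theta\ge(1-6\varepsilon)v(S^*).$$
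The output therefore has value at least $(1-8\varepsilon)\mathrm{OPT}$.

### Running time

There are $N^{O(K)}$ choices of $H$. A placeholder sequence is determined by its length, its last entry and its entries at checkpoints. So each MKC has at most $(R+1)N^{O(\varepsilon^{-1}\log(1/\varepsilon))}$ sequences.

Put $M=K+R$. To pack at most $M$ objects, it suffices to use the first $M$ bins of each capacity. This gives $O(M\delta^{-1}\ln2N)^M$ packings per MKC. Since $(\ln2N)^M\le M!\cdot2N$, that number is at most $2^{\mathrm{poly}(D/\varepsilon)}N$.

Each linear program has size $N^{O(1/\varepsilon)}$. Multiplying the choices over the $D$ constraints and adding the cost of step 4 gives the stated bound.

### Single bins

Perform step 1 with $K=2D/\varepsilon$. For each feasible $H$, find an optimal vertex of the linear program on $E'$ given by the class constraints and the $D$ residual capacity constraints. Discard its at most $2D$ fractional coordinates. For the correct $H$, this loses at most $2D\theta\le\varepsilon\,\mathrm{OPT}$. ∎

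## 6. The multistage algorithm

**Proposition 9.** Suppose all profiles of an instance are $(L,\varepsilon)$-local, and put $k'=dL/\varepsilon$. A $(1-2\varepsilon)$-approximation can be computed deterministically in time $2^{\mathrm{poly}(k')}N^{O(k'\log^2k')}$. For single bins the exponent is $O(k')$.

*Proof.* Let $\mathrm{OPT}_o$ be the best value of a solution that packs nothing at the stages in $B_o$.

Suppose an optimal solution packs item $i$ at the stages $Y_i$. Replace $Y_i$ by a subset of $Y_i\setminus B_o$ attaining $h_i(Y_i\setminus B_o)$. This preserves feasibility and loses no idle gain. Since $h_i$ is additive over runs, locality gives
$$\frac1L\sum_oh_i(Y_i\setminus B_o)\ge(1-\varepsilon)h_i(Y_i)\ge(1-\varepsilon)F_i(Y_i).$$
Hence $\max_o\mathrm{OPT}_o\ge(1-\varepsilon)\mathrm{OPT}$.

Fix $o$, and call the runs of $[T]\setminus B_o$ *windows*. Each window has fewer than $L$ stages. Each pair $\{t-1,t\}$ meets exactly one window, and we assign its idle gains to that window. The problem defining $\mathrm{OPT}_o$ then splits into independent problems, one per window.

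For a window $W$, create one class for each item $i$, with elements $(i,Y)$ for $Y\subseteq W$.

- The value of $(i,Y)$ is $F_i(Y)$ plus those idle gains assigned to $W$ that $i$ earns under this choice.
- Its weight in an MKC of stage $t\in W$ is the weight of $i$ if $t\in Y$, and zero otherwise.

The element $(i,\emptyset)$ has zero weight and nonnegative value. So we may delete elements of negative value, and treat an unused class as choosing $(i,\emptyset)$.

This is a static instance with at most $dL$ MKCs and size $2^LN^{O(1)}$. Apply Theorem 4 to every window for every $o$, and return the best combined solution. ∎

Proposition 9 proves the first part of Theorem 2. Together with Lemma 6, both applied with $\varepsilon/2$, it proves Theorem 1.

## 7. Hardness

For a binary CSP with domain $[\Gamma]$ and $m$ constraints, we create one *CSP item* for each constraint and each pair of values that it allows.

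### Proof of the second part of Theorem 2

We first encode the CSP by single-bin constraints on the CSP items, as in [5].

- For each CSP constraint, allow at most one of its items.
- For each variable $z$ and each ordered pair $a,a'$ of distinct CSP constraints on $z$, add a bin of capacity $\Gamma$. An item assigning the value $\sigma$ to $z$ has weight $\sigma$ if it belongs to $a$, and weight $\Gamma-\sigma$ if it belongs to $a'$. All other weights are zero.

A set satisfies all these knapsack constraints exactly when its items come from distinct CSP constraints and agree on shared variables. So a satisfiable CSP has a feasible set of size $m$. In a no-instance of the $\gamma$-gap problem, every feasible set has size at most $(1-\gamma)m$. The number $D$ of knapsack constraints is bounded by a function of the number of variables. Number them $0,\dots,D-1$.

Since $\mathcal C$ is not local, there is a fixed rational $\varepsilon_0\in(0,1)$ such that, for every $L$, some profile in $\mathcal C$ is not $(L,\varepsilon_0)$-local. Take $L=\lceil2D/\varepsilon_0\rceil$. Enumerate $\mathcal C$ until we find a profile and an interval $J$ that violate (1) for $\varepsilon_0$. The time this takes depends only on $D$.

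The violation implies $h(J)>0$. Intervals shorter than $D$ contribute at most $\varepsilon_0h(J)/2$ to the left side of (1). Therefore
$$\sum_{I\subseteq J,\ |I|\ge D}\mu(I)\ge\varepsilon_0h(J)/2.\tag{10}$$

Give every CSP item this profile and zero idle gains. At stages outside $J$, let no item fit. At each stage $t\in J$, impose two constraints: knapsack constraint number $t\bmod D$, and $|S_t|\le m$.

If the CSP is satisfiable, pack $m$ consistent items on a subset of $J$ attaining $h(J)$. This has value $m\,h(J)$.

In a no-instance, consider any solution, and let $Y_i$ be the stages at which it packs item $i$. By Lemma 5, its value is at most
$$\sum_ih(Y_i)=\sum_{I\subseteq J}\mu(I)\,\Bigl|\bigcap_{t\in I}S_t\Bigr|.$$
Every intersection has size at most $m$. If $|I|\ge D$, the intersection satisfies all $D$ knapsack constraints, so its size is at most $(1-\gamma)m$. By (10), the value is at most $(1-\gamma\varepsilon_0/2)\,m\,h(J)$.

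This gap is a constant independent of the CSP. A PTAS would thus solve the $\gamma$-gap problem in time $f(K)\Gamma^{O(1)}$, contradicting PIH. ∎

### Proof of Theorem 3(a)

Given a graph with $n$ vertices and $T\ge1$ edges, use its vertices as items. Stage $t$ has one bin of capacity 1. The two endpoints of edge $t$ have weight 1, and all other items have weight 0.

Choose an integer $M\ge2$ with $M/(M-1)\le\lambda$, and put $\Pi_t=\sum_{u=1}^tM^u$. Give every item zero gains and
$$p_t=M^t,\qquad c_t^+=0,\qquad c_t^-=\Pi_t\ \ (t<T),\qquad c_T^-=\Pi_T-1.$$
These numbers have $O(T)$ bits, and the same-stage ratio is at most $\lambda$.

A run $[a,b]$ has value $\mathbf 1_{b=T}-\Pi_{a-1}$. This is 1 for the run $[1,T]$ and at most 0 for every other run. The items packed at all stages form an independent set, and every independent set can be packed at all stages. So the optimum equals the independence number, and any solution yields an independent set at least as large as its value. Approximating the independence number within $n^{1-\eta}$ is NP-hard [11]. ∎

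### Proof of Theorem 3(b)

Delete isolated variables, and put $L=\phi s$. Partition the variables into at most $dL$ groups of size at most $s$. A CSP constraint, or one of its items, *meets* a group $U$ if it has a variable in $U$. Let $q_U\le\Delta s$ be the number of CSP constraints meeting $U$. Then $m\le\sum_Uq_U\le2m$.

*Testing a group.* Call a set $J$ of $q_U$ items meeting $U$ *coherent* if it has one item from each constraint meeting $U$, and these items agree on the variables of $U$. Coherence is expressed by the following linear equations in the indicator vector of $J$.

- Each constraint meeting $U$ contributes exactly one item.
- For each $z\in U$ and any two constraints on $z$, the values assigned to $z$ by their chosen items have equal sums.

When $|J|=q_U$, the two sides of each equation differ by at most $q_U\Gamma$. Multiply the equations by distinct powers of $q_U\Gamma+1$ and add them. This gives one integer equation $\sum_{i\in J}\chi(i)=\tau$, of polynomial encoding length, that holds for such a set exactly when it is coherent.

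Choose $M$ larger than $|\tau|$ and all $|\chi(i)|$. As in [9], create two knapsack constraints, one for each sign, with weights $M\pm\chi(i)$ and capacity $q_UM\pm\tau$. Items not meeting $U$ have weight zero. Adding the two inequalities shows that a set of items meeting $U$ that satisfies both has size at most $q_U$. A set of size exactly $q_U$ satisfies both if and only if it is coherent.

*The instance.* Use $T=3L-1$ stages, and assign at most $d$ groups to each index $\ell\in[L]$. The two constraints of a group assigned to $\ell$ are placed at stages $3\ell-2$ and $3\ell-1$, one at each. Each stage $3\ell$ with $\ell<L$ is a *counting stage*, with the single constraint $|S_{3\ell}|\le m$.

All profits are 1 and all change costs are $\phi$. Put $G=4\phi\Delta s$. An item's gain $g^+_{3\ell-1}$ is $G$ times the number of groups assigned to $\ell$ that it meets. All other gains are zero.

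*Completeness.* Packing the $m$ items of a satisfying assignment at every stage gives the value
$$V=3(L-1)m-(2\phi-2)m+G\sum_Uq_U,\qquad 0<V\le11\phi\Delta sm.$$

*Soundness.* Consider any solution, and let $\rho$ be its total number of runs over all items. Let $J_U$ be the set of items meeting $U$ that are packed at both test stages of $U$. Say that $U$ *fails* if $|J_U|<q_U$, and let $\beta$ be the number of failing groups.

A run containing $c$ counting stages has length at most $3c+2$. Its profit minus its costs is therefore at most $3c-(2\phi-2)$. The gains total $G\sum_U|J_U|$. So the solution has value at most
$$V-(2\phi-2)(\rho-m)-G\beta.\tag{11}$$

For each non-failing group $U$, assign its variables according to the coherent set $J_U$. Assign the other variables arbitrarily.

Let $m_1\le\Delta s\beta$ be the number of CSP constraints meeting a failing group. Among the remaining constraints, let $m_2$ be the number that meet two groups whose sets $J_U$ contain different items of that constraint. Every other constraint is satisfied by the assignment. In a no-instance, therefore, $m_1+m_2\ge\gamma m$.

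Each constraint not counted by $m_1$ has at least one run, and each one counted by $m_2$ has at least two. So $\rho\ge m-m_1+m_2$. Also $G\beta\ge4\phi m_1$. Substituting into (11) bounds the value by
$$V-(2\phi-2)(m_1+m_2)\le V-\phi\gamma m\le\Bigl(1-\frac{\gamma}{11\Delta s}\Bigr)V<(1-\varepsilon)V.$$
A $(1-\varepsilon)$-approximation therefore distinguishes the two cases. ∎

## References

1. Y. Fairstein, A. Kulik, J. Naor, D. Raz. General knapsack problems in a dynamic setting. APPROX/RANDOM 2021. arXiv:2105.00882.
2. E. Bampis, B. Escoffier, A. Teiller. Multistage knapsack. MFCS 2019. arXiv:1901.11260.
3. Y. Fairstein, A. Kulik, H. Shachnai. Modular and submodular optimization with multiple knapsack constraints via fractional grouping. ESA 2021. arXiv:2007.10470.
4. K. Bringmann, A. Kulik, K. Węgrzycki. Fine-grained complexity of approximating vector knapsack: a faster algorithm and equivalence with $k$-SUM in 2D. arXiv:2608.27600, 2026.
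5. I. Doron-Arad, A. Kulik, P. Manurangsi. Fine grained lower bounds for multidimensional knapsack. arXiv:2407.10146.
6. K. Jansen. Parameterized approximation scheme for the multiple knapsack problem. SIAM J. Comput. 39(4), 2009.
7. N. Karmarkar, R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. FOCS 1982.
8. A. M. Frieze, M. R. B. Clarke. Approximation algorithms for the $m$-dimensional 0–1 knapsack problem: worst-case and probabilistic analyses. European J. Oper. Res. 15, 1984.
9. A. Kulik, H. Shachnai. There is no EPTAS for two-dimensional knapsack. Inform. Process. Lett. 110(16), 2010.
10. D. Lokshtanov, M. S. Ramanujan, S. Saurabh, M. Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. SODA 2020.
11. D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. Theory of Computing 3, 2007.
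12. Y. Fairstein, A. Kulik, J. Naor, D. Raz, H. Shachnai. A $(1-e^{-1}-\varepsilon)$-approximation for the monotone submodular multiple knapsack problem. ESA 2020.
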